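\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}

\title{Hamiltonian cycles and perfect hypercuts in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple $d$--cycle on $n$ vertices has at most $\binom{n-1}{d}+1$ faces, and a $d$--hypercut has at most $\binom{n-1}{d+1}+1$. Linial, Newman, Peled, and Rabinovich asked when these bounds are attained. We prove that over $\Q$ both are attained for every fixed $d\geq2$ and all sufficiently large $n$. For cycles we find the exact maximum over every field, and the only obstruction is a parity condition in characteristic two. Both proofs decompose a hypertree into the cone over a vertex link and the remaining forest. They use the freedom in the links to repair the small base cases on which a direct induction fails.
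\end{abstract}

\section{Introduction}

Since Kalai's enumeration theorem \cite{Kalai}, spanning trees have had a well--established counterpart in higher dimensions, and with it come counterparts of cycles and cuts. Fix a field. A set of $d$--faces on $[n]$ is a \emph{forest} if their boundaries are linearly independent. It is a \emph{tree}, or \emph{hypertree}, if it is a maximal forest, in which case it has $\binom{n-1}{d}$ faces. A \emph{simple cycle} is a minimal set that is not a forest, and a \emph{hypercut} is a minimal set that meets every tree.

A simple cycle has at most $\binom{n-1}{d}+1$ faces, and it is called \emph{Hamiltonian} if equality holds. A hypercut has at most $\binom{n-1}{d+1}+1$ faces, and it is called \emph{perfect} if equality holds. Thus a Hamiltonian cycle becomes a tree when any one of its faces is deleted, and the complement of a perfect hypercut becomes a tree when any one missing face is added. Graphs always have Hamiltonian cycles for $n\geq3$, and they have no perfect cuts for $n\geq5$.

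Linial, Newman, Peled, and Rabinovich \cite{LNPR} asked for which $n$, $d$, and fields Hamiltonian cycles exist. They also constructed perfect $2$--hypercuts over $\Q$ for primes $n$ such that $-1$ and $2$ generate the units modulo $n$, which gives infinitely many examples under Artin's conjecture, and they asked for an extension to $d>2$. Mathew, Newman, Rabinovich, and Rajendraprasad \cite{MNRR} studied the first question over $\F_2$ and $\Q$. They settled $d=2$, found Hamiltonian $3$--cycles for infinitely many $n$, and in general found simple cycles with $\binom{n-1}{d}-O(n^{d-3})$ faces. These are the strongest earlier results known to us. We answer both questions in every dimension for large $n$.

\begin{theorem}\label{cycles}
Fix $d\geq2$ and a field. For all sufficiently large $n$ there is a Hamiltonian $d$--cycle on $[n]$, unless the characteristic is $2$ and both $d$ and $\binom{n-1}{d}$ are even. In that case the largest simple $d$--cycle has exactly $\binom{n-1}{d}$ faces.
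\end{theorem}

\begin{theorem}\label{cuts}
Fix $d\geq2$. For all sufficiently large $n$ there is a perfect $d$--hypercut on $[n]$ over $\Q$.
\end{theorem}

In the language of \cite{LNPR}, Theorem \ref{cuts} gives almost--hypertrees with empty shadow. Some restriction on the field is needed, since perfect $2$--hypercuts do not exist over $\F_2$ for large $n$ \cite{LNPR}. We do not classify the small values of $n$, and we leave open the existence of perfect hypercuts over a fixed field of odd characteristic.

Our starting point is the decomposition behind Vander Werf's description of links in determinantal hypertrees \cite{VW}. A complex $F\cup\operatorname{Cone}(v,R)$ is a hypertree exactly when $(F,R)$ is a rooted forest in the sense of \cite{BK}. The simplest case is that in which $F$ and $R$ are both trees. It was used by Linial and Peled \cite{LP} to build hypertrees, and it drives the induction in \cite{MNRR}. That induction loses faces whenever it reaches a vertex set that is too small for the current dimension.

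We avoid the loss in two ways. For cycles, we hide switches in the links and use them at the end to prescribe the residual problem on the small set. This is a form of the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. For hypercuts, we use rooted forests in which $R$ has too many faces and $F$ too few. We leave the small set almost empty, and each of a few later links receives one extra face to compensate.

\subsection{Applications to fillings}

Theorem \ref{cycles} follows from a statement about fillings, a notion also studied in \cite{MNRR}. Write $|x|$ for the size of the support of a chain $x$, and $V(x)$ for the set of vertices of its faces. Call $x$ \emph{acyclic} if its support is a forest, and a \emph{Hamiltonian filling} of $\partial x$ if its support is a tree. Say that $x$ \emph{extends} $x_0$ if the two agree on $\supp x_0$.

Over $\F_2$, a $d$--chain satisfies $|\partial x|\equiv(d+1)|x|\pmod 2$. Accordingly, we call a $(d-1)$--cycle $y$ over $\F_p$ on $n$ vertices \emph{admissible} if $p$ is odd, or $d$ is odd, or $|y|\equiv\binom{n-1}{d}\pmod2$.

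\begin{theorem}\label{fill}
Fix $d\geq2$, a prime $p$, and $m\geq0$, and let $n$ be sufficiently large. Let $M\subseteq[n]$ have at most $m$ vertices, and let $x_0$ be an acyclic $d$--chain over $\F_p$ on $M$. Then every admissible $(d-1)$--cycle $y$ on $[n]$ with $V(y)\not\subseteq M$ has a Hamiltonian filling that extends $x_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cycles}]
Forests depend only on the characteristic, and a tree over $\F_p$ is a tree over $\Q$. So a Hamiltonian cycle over $\F_3$ is one over $\Q$, and we may assume that the field is $\F_p$.

Let $\sigma$ be a $d$--face. Outside the exceptional case, $\partial\sigma$ is admissible and so has a Hamiltonian filling $x$. A forest supports at most one filling of a given cycle, so $\sigma\notin\supp x$. Hence the support of $x-\sigma$ is a Hamiltonian cycle.

In the exceptional case, every $d$--cycle is a sum of boundaries of size $d+2$ and so has even size. This excludes $\binom{n-1}{d}+1$. For $\sigma'\neq\sigma$, take a Hamiltonian filling $x$ of $\partial\sigma+\partial\sigma'$ that extends $\sigma'$. Again $\sigma\notin\supp x$, and the support of $x+\sigma+\sigma'$ is a simple cycle with $\binom{n-1}{d}$ faces.
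\end{proof}

\begin{corollary}
Fix $d\geq2$. For all sufficiently large $n$, every nonzero rational $(d-1)$--cycle on $[n]$ has a Hamiltonian filling over $\Q$.
\end{corollary}

\begin{proof}
Scale the cycle to a primitive integer vector, and take a Hamiltonian filling $x$ of its reduction modulo $3$. As $\supp x$ is a tree over $\F_3$, the rational filling on this tree has denominators prime to $3$ and reduces to $x$. So none of its coefficients is zero.
\end{proof}

\subsection{Outline}
Section 2 fixes notation and proves the two forms of the cone decomposition that we need. Section 3 proves Theorem \ref{fill}, and Section 4 proves Theorem \ref{cuts}. These two sections are independent of each other.

\section{Cones: chains and cochains}

From now on the field is $\F_p$. For a finite set $N$, let $Z_k(N)$, $C^k(N)$, and $B^k(N)$ denote the reduced $k$--cycles, the $k$--cochains, and the $k$--coboundaries of the full simplex on $N$. On a simplex every cycle is a boundary and every cocycle is a coboundary.

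\subsection{Chains}

Given a vertex $v$, every chain can be written uniquely as $x=x^-+v*\lk_vx$, where $x^-$ and $\lk_vx$ avoid $v$. We have $\partial(v*a)=a-v*\partial a$, so the link of a cycle is a cycle.

\begin{lemma}[\cite{LP}, \cite{VW}]\label{cone}
If $T$ is a $k$--tree and $R$ is a $(k-1)$--tree, both on $N\setminus v$, then $T\cup(v*R)$ is a $k$--tree on $N$.
\end{lemma}

\begin{proof}
The link at $v$ of a cycle supported on this set is a cycle on $R$, and hence is zero. The cycle then lies on $T$, so it is zero too. The number of faces is correct by Pascal's identity.
\end{proof}

\subsection{Cochains}

Write $O(g)$ for the set of faces on which a cochain $g$ vanishes, and put $g_v(\rho):=g(v,\rho)$. On faces avoiding $v$,
\begin{equation}\label{linkformula}
(\delta g)_v=g-\delta(g_v).
\end{equation}
If $R$ is a tree, then every cochain $a$ can be changed by exactly one coboundary so as to vanish on $R$. If one face is added to $R$, creating the cycle $\zeta$, then the changed cochain vanishes on that face if and only if $\langle a,\zeta\rangle=0$.

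Let $k\geq2$, let $\Omega\subseteq B^{k+1}(N)$ be a subspace of dimension $j$, and fix $0\neq\omega\in\Omega$. Given $S\subseteq N$ and $g\in C^k(S)$ with $\delta g=\omega|_S$, define
$$U(g):=\left\{(\eta,h)\in\Omega\times C^k(S):\ \delta h=\eta|_S\text{ and }h=0\text{ on }O(g)\right\}.$$
This space contains $(\omega,g)$. Without the vanishing conditions it would have dimension $j+\binom{|S|-1}{k}$. We call $g$ \emph{tight} if these conditions are independent, that is, if
$$\dim U(g)=j+\binom{|S|-1}{k}-|O(g)|.$$

For $v\notin S$, put $L_v(\eta,h):=h-\eta_v|_S$. Applying (\ref{linkformula}) to $\eta$ shows that $L_v(\eta,h)$ is a cocycle, so it lies in $B^k(S)$. By (\ref{linkformula}) again, the extension of $h$ to $S\cup v$ with link $a$ has coboundary $\eta|_{S\cup v}$ exactly when $\delta a=L_v(\eta,h)$. The next lemma is a dual form of the rooted forest correspondence of \cite{VW}.

\begin{lemma}\label{cocone}
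Let $g$ be tight on $S$, let $v\notin S$, and let $\delta a=L_v(\omega,g)$. Let $g^+$ be the extension of $g$ with link $a$.
\begin{enumerate}
\item If $O(a)$ is a tree, then $g^+$ is tight and restriction identifies $U(g^+)$ with $U(g)$.
\item Suppose that $O(a)$ is a tree plus one face, with cycle $\zeta$. Then restriction identifies $U(g^+)$ with the kernel on $U(g)$ of the functional
$$(\eta,h)\mapsto\langle a',\zeta\rangle,\qquad\text{where }\delta a'=L_v(\eta,h).$$
If this functional is nonzero, then $g^+$ is tight and $\dim U(g^+)=\dim U(g)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subseteq O(a)$ be a tree. Each $(\eta,h)\in U(g)$ has exactly one extension with coboundary $\eta|_{S\cup v}$ that vanishes on $v*R$. In the second case, this extension vanishes on the additional face if and only if $\langle a',\zeta\rangle=0$. Tightness follows from $|R|=\binom{|S|}{k}-\binom{|S|-1}{k}$.
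\end{proof}

\section{Hamiltonian fillings}

We prove Theorem \ref{fill} by induction on $d$. In dimension one it needs a stronger hypothesis, so we treat that case first.

\subsection{Spiders and switches}

Let $y$ be a nonzero $0$--cycle and let $c$ be any vertex. Join each vertex of $V(y)\setminus c$ to $c$, and use all the remaining vertices to subdivide these edges in any way. We call the resulting tree a \emph{spider} with center $c$. It carries a Hamiltonian filling of $y$, in which every edge of the leg from $z$ has coefficient $\pm y(z)$.

\begin{lemma}\label{dimone}
Theorem \ref{fill} holds for $d=1$ provided that $|V(y)\setminus M|>pm$.
\end{lemma}

\begin{proof}
If $M$ is empty, use a spider. Otherwise let $M=\{a_1,\dots,a_r\}$, extend $x_0$ to a chain $x_1$ supported on a spanning tree of $M$, and put $y_1:=y-\partial x_1$.

The subset sums of any $p-1$ nonzero elements cover $\F_p$. So we can choose disjoint sets $A_1,\dots,A_{r-1}\subseteq V(y)\setminus M$, each of size at most $p-1$, with $\sum_{z\in A_i}y(z)=-y_1(a_i)$. The rest of $V(y)\setminus M$ is a nonempty set $A_r$, and it satisfies the same identity because $y_1$ is a cycle. Join each vertex of $A_i$ to $a_i$, and subdivide one of the new edges with all unused vertices. The new edges carry a filling of $y_1$ with no zero coefficient. Add $x_1$ to this filling.
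\end{proof}

A \emph{switch} is a pair $(P,P')$ of acyclic $k$--chains such that $P'-P$ is a cycle and the boundaries of the faces of $P$ span the same space as those of $P'$. We call $P'-P$ its \emph{difference}. If a Hamiltonian filling $x$ extends $P$, then $x+P'-P$ is a Hamiltonian filling of the same cycle, because we have only replaced one basis of a subspace by another. We refer to this as \emph{toggling} the switch.

Let $Z^*_k(M)$ be the group of cycles of even size in $Z_k(M)$ if $p=2$ and $k$ is odd. In all other cases let $Z_k^*(M):=Z_k(M)$.

\begin{lemma}\label{switch}
Let $k\geq1$, $s:=2k+3$, and $|M|\geq s$. Then $Z_k^*(M)$ is spanned by the differences of switches that use at most $s$ vertices, all in $M$. If $p=2$ and $k$ is even, then every simplex boundary $\partial\sigma$ is such a difference, and the vertices of the switch outside $\sigma$ can be chosen freely.
\end{lemma}

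\begin{proof}
Suppose that $p$ is odd. Write $\partial\sigma=\tau_0+\dots+\tau_{k+1}$ with suitably oriented faces. Then
$$P=-\tau_0+\tau_1+\dots+\tau_k,\qquad P'=2(\tau_1+\dots+\tau_k)+\tau_{k+1}$$
is a switch with difference $\partial\sigma$.

Suppose that $p=2$. For even $k$, let $\gamma=\partial\sigma$. For odd $k$, let $\gamma=\partial\sigma+\partial\sigma'$, where $\sigma$ and $\sigma'$ share a $k$--face. These cycles span $Z_k^*(M)$, since for odd $k$ the even cycles are the sums of an even number of simplex boundaries. In both cases $\gamma$ is simple, and its faces can be listed as $\tau_1,\tau_1',\dots,\tau_h,\tau_h'$, where $\tau_i$ and $\tau_i'$ share a facet. With new vertices $w_1,\dots,w_{h-1}$, put
$$R_i:=w_i*(\partial\tau_i+\partial\tau'_i),\qquad P:=\sum_{i<h}R_i+\sum_{i\leq h}\tau_i,\qquad P':=P+\gamma.$$
The cycles $\gamma$ and $\gamma_i:=R_i+\tau_i+\tau_i'$ show that $P$ and $P'$ have the same span.

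Let $c$ be a cycle supported in $\supp P$. Since $\partial\tau_i+\partial\tau_i'$ is simple, $c$ contains all or none of each $R_i$. Adding the corresponding $\gamma_i$ to $c$ leaves a cycle in $\supp\gamma$ that misses $\tau'_h$, and hence leaves zero. So $c$ is a sum of some of the $\gamma_i$. No $\tau_i'$ lies in $\supp P$, so $c=0$. Thus $P$ is acyclic, and the same argument applies to $P'$.
\end{proof}

\subsection{Eliminating vertices}

\begin{proof}[Proof of Theorem \ref{fill}]
Put $k:=d-1$, $s:=2k+3$, and $K:=(p+1)(s+3)$. We may use the theorem in dimension $k$ if $k\geq2$, and Lemma \ref{dimone} if $k=1$.

Fix $v_1\in V(y)\setminus M$. Choose $M'\supseteq M$ with $v_1\notin M'$, whose size is a large constant depending on $m$, $d$, and $p$, and let $n$ be large in terms of $|M'|$. Vertices outside $M'$ are called \emph{outer}. Let $x_1$ be a $d$--chain that extends $x_0$ and is supported on a tree on $M'$.

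We remove the outer vertices one at a time. Throughout, we keep a $k$--cycle $y'$ on the remaining vertices, called the \emph{state}, which is initially $y$. To \emph{eliminate} $v$ means to choose a Hamiltonian filling $a_v$ of $\ell:=\lk_vy'$ on the other remaining vertices, and to replace $y'$ by
$$y'+\partial(v*a_v)=(y')^-+a_v.$$
Suppose that all outer vertices can be eliminated and that the final state is $\partial x_1$. Then
\begin{equation}\label{answer}
x:=x_1-\sum_vv*a_v
\end{equation}
fills $y$ and extends $x_0$, and its support is a tree by Lemma \ref{cone}. So this is what we have to arrange.

Call an outer vertex \emph{ready} if its link in the current state is nonzero and admissible. Call it \emph{rich} if it is ready and its link has more than $K$ vertices. The last outer vertex can be eliminated whenever it is ready. In Steps 1 and 2, $v$ is ready with link $\ell$, $u$ is any other remaining outer vertex, and $P$ is an acyclic $k$--chain on at most $s$ vertices of $M'$.

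\medskip\noindent\emph{Step 1. If $d\geq3$ and some $z\in V(\ell)$ lies outside $V(P)\cup u$, then $v$ can be eliminated so that $a_v$ extends $P$ and $u$ becomes rich.}

Choose $K+1$ faces of dimension $k+1$ in $M'\cup u$ that contain $u$, are otherwise disjoint, and avoid $V(P)\cup z$. In each of them choose a facet $\rho$ containing $u$. If $y'(\rho)=0$, prescribe coefficient $1$ on $\rho$. If $y'(\rho)\neq0$, prescribe coefficient $1$ on the other $k+1$ facets, which forces $\rho$ to be absent from any acyclic extension. Either way, $\rho$ will have a nonzero coefficient in the new state.

If $p=2$ and $k$ is even, also take a switch with difference $\partial\sigma$, where $u\in\sigma$, and prescribe its first chain. Choose its other vertices in $M'$, away from $z$ and from all vertices used so far.

The prescribed chains and $P$ pairwise share at most one vertex, so their sum is acyclic. This sum avoids $z$, and its number of vertices is bounded in terms of $d$ and $p$. By induction, $\ell$ has a Hamiltonian filling $a_v$ that extends it. The new link of $u$ then has more than $K$ vertices. If that link is not admissible, toggle the switch. This changes the link in $k+1$ faces, which is an odd number, and it affects none of the faces $\rho$.

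Note that the hypothesis on $z$ holds if $v$ is rich. It also holds if $P=0$, since $|V(\ell)|\geq2$.

\medskip\noindent\emph{Step 2. If $d=2$, and either $v$ is rich or $P=0$, then $v$ can be eliminated so that $a_v$ extends $P$ and $u$ becomes ready.}

Here every link is admissible. If $v$ is rich, use a single triangle through $u$ as in Step 1. At most $s+3$ vertices are prescribed, so Lemma \ref{dimone} applies.

If $P=0$, pick $z\in V(\ell)\setminus u$. In a spider with center $z$, the vertex $u$ has at most two neighbors. Pick a non--neighbor $u'\notin\{u,z\}$. Some spider with center $u$ contains the edge $uu'$. The two fillings differ on $uu'$, so at least one of them gives this edge a nonzero coefficient in the new state.

\medskip\noindent\emph{Step 3. Suppose that $d=2$, that some vertex is ready, and that only boundedly many vertices have been eliminated. Then a rich vertex appears after at most $K+1$ further eliminations.}

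View the support of the state as a graph, and suppose that no vertex is rich. Then all outer vertices have degree at most $K$, so there are at most $Kn/2$ edges between outer vertices.

Let $v$ be ready, and let $A$ be the set of the other remaining outer vertices that are not in $V(\ell)$. By Dirac's theorem \cite{Dirac}, the complement of the state graph has a Hamiltonian path on $A$. Eliminate $v$ with a spider that has its center in $V(\ell)$ and contains this path in one leg. Among the edges between outer vertices, this creates at least $|A|-1$. It destroys at most $K$ at $v$, and at most $2K$ by cancellation, since at most $2K$ edges of the spider meet $V(\ell)$. The net gain is at least $n/2$, and in particular some vertex is again ready. After $K+1$ such steps the bound $Kn/2$ would be exceeded.

\medskip\noindent\emph{Step 4. The theorem holds if $v_1$ is ready.}

By Lemma \ref{switch}, choose switches on $M'$ whose differences form a basis of $Z_k^*(M')$, and list each of them $p-1$ times. The length of this list does not depend on $n$. By Steps 1--3, we can begin the process so that, for each entry $(P,P')$ of the list, a separate rich vertex $v$ is eliminated with $a_v$ extending $P$. We then eliminate all remaining outer vertices, using Step 1 or 2 with $P=0$. Let $y_{\mathrm{fin}}\in Z_k(M')$ be the final state.

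Toggling a listed switch changes one filling $a_v$, and changes it only on faces inside $M'$. So it does not alter the link of any outer vertex at any later time, and all the other fillings remain valid. Its effect is to add its difference to $y_{\mathrm{fin}}$. We can therefore add any element of $Z_k^*(M')$ to $y_{\mathrm{fin}}$.

It remains to check that $\partial x_1-y_{\mathrm{fin}}\in Z_k^*(M')$. This is automatic unless $p=2$ and $d$ is even. In that case the chain (\ref{answer}) has $\binom{n-1}{d}$ faces, and its boundary is $y+\partial x_1+y_{\mathrm{fin}}$. Since $y$ is admissible, $\partial x_1+y_{\mathrm{fin}}$ has even size.

\medskip\noindent\emph{Step 5. The theorem holds if $v_1$ is not ready.}

The link of $v_1$ is nonzero, so it must fail to be admissible. Hence $p=2$ and $d$ is odd. Pick $z\in V(\lk_{v_1}y)$, a $d$--face $\sigma\subseteq M'\setminus(M\cup z)$, and a facet $\tau$ of $\sigma$. Put
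$$\tilde y:=y+\partial\sigma+\partial(v_1*\tau).$$
The link of $v_1$ has changed by $\partial\tau$, which has $d$ faces and avoids $z$. So $v_1$ is ready for $\tilde y$.

Run Step 4 for $\tilde y$, with $x_1$ extending $x_0+\sigma$. When eliminating $v_1$, apply Step 1 with $P=\partial\sigma+\tau$ and some $u\neq z$. The resulting filling $\tilde x$ contains every facet of $v_1*\sigma$ other than $v_1*\tau$. Exchanging $\sigma$ for $v_1*\tau$ therefore turns its support into another tree. Thus $\tilde x+\sigma+v_1*\tau$ is the required filling of $y$.
\end{proof}

\section{Perfect hypercuts}

Let $|N|=n$, and let $\Omega\subseteq B^{k+1}(N)$ have dimension $j$. Call a $k$--cochain $g$ with $0\neq\delta g\in\Omega$ \emph{$\Omega$--ordinary} if it is tight on $N$ and $\dim U(g)=1$. Equivalently, $g$ has exactly $\binom{n-1}{k}+j-1$ zeros, and every $h$ with $\delta h\in\Omega$ that vanishes on $O(g)$ is a multiple of $g$. In particular no nonzero coboundary vanishes on $O(g)$, so $O(g)$ is a tree together with $j-1$ further faces.

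\begin{proposition}\label{ordinary}
For each $k\geq2$ there is a constant $c_k$ with the following property. Suppose that $n\geq2$, $p\geq n^6$, and $n\geq(\log p)^{c_k}$. If $\Omega\subseteq B^{k+1}(N)$ has dimension $j\in\{1,2\}$, then every nonzero $\omega\in\Omega$ is the coboundary of an $\Omega$--ordinary cochain.
\end{proposition}

By increasing $c_k$, we may assume in the proof that $n$ and $p$ are large. Only the case $j=1$ is needed for Theorem \ref{cuts}, and the case $j=2$ is what carries the induction.

\begin{proof}[Proof of Theorem \ref{cuts}]
Take a prime $p\in[n^6,2n^6]$ and a $d$--face $\sigma$. Apply Proposition \ref{ordinary} to the line spanned by $\delta\mathbf 1_\sigma$. This gives a cochain $g=\mathbf 1_\sigma+\delta f$ whose zero set $T$ is a tree. We must have $\sigma\in T$. Otherwise $\delta f$ would vanish on $T$, and then $g=\mathbf 1_\sigma$ would have too many zeros.

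It follows that $\delta f$ vanishes exactly on $T\setminus\sigma$. No other face therefore has its boundary in the span of the boundaries of $T\setminus\sigma$. So adding any face to $T\setminus\sigma$ gives a tree over $\F_p$, and hence over $\Q$. The complement of $T\setminus\sigma$ is a perfect hypercut.
\end{proof}

\subsection{The starting set}

\begin{lemma}\label{good}
There are distinct $k$--faces $\sigma_1,\dots,\sigma_j$ and a set $G$ of at least $(n-2k-4)/(2k+4)^2$ vertices outside them with the following property. If $O(g)$ contains $\sigma_1,\dots,\sigma_j$, and $v\in G$ lies outside the vertex set of $g$, then $L_v$ is injective on $U(g)$.
\end{lemma}

\begin{proof}
Choose $j$ faces of dimension $k+1$ whose values determine the elements of $\Omega$, and let $v$ lie outside them. For $\eta\in\Omega$, (\ref{linkformula}) gives $\eta=\delta(\eta_v)$ away from $v$. So $\eta$ is determined by the values of $\eta_v$ on the facets of the chosen faces, of which there are at most $2k+4$. Some $j$ of these facets already suffice. By the pigeonhole principle, the same $\sigma_1,\dots,\sigma_j$ suffice for all $v$ in a set $G$ of the stated size.

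If $v\in G$ and $L_v(\eta,h)=0$, then $\eta_v=h$ vanishes on each $\sigma_i$. Thus $\eta=0$, and then $h=0$.
\end{proof}

Let $S$ contain the faces $\sigma_i$. Every nonzero $k$--cycle has at least $k+2\geq4$ faces, so the boundaries of the $\sigma_i$ and of any one further face are independent. This has two consequences.

First, choose $g$ uniformly among the cochains on $S$ that satisfy $\delta g=\omega|_S$ and vanish on the $\sigma_i$. Then its value on any other face is uniform. Second, if $O(g)=\{\sigma_1,\dots,\sigma_j\}$, then $g$ is tight and
\begin{equation}\label{start}
\dim U(g)=\binom{|S|-1}{k}.
\end{equation}
We will start from such a cochain on a small set $S$ and add the other vertices by Lemma \ref{cocone}. Exactly $\binom{|S|-1}{k}-1$ of them, all taken from $G$, will lower the dimension of $U$.

\subsection{Dimension two}

When $k=2$ the links are graphs, and we have to construct them directly. Let $t$ be the least integer with $2^t>p^3$. A \emph{track} is a graph with vertices $z_0,\dots,z_{3t}$ and, for each $1\leq i\leq3t$, two further vertices that are each joined to $z_{i-1}$ and $z_i$. It is a string of $3t$ four--cycles, which we divide into three \emph{sections} of $t$ consecutive four--cycles.

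Suppose that $S$ contains four vertex--disjoint tracks. A \emph{route} is a path from $z_0$ to $z_{3t}$ in a track. A \emph{connector} for that track is a path from $z_{3t}$ to $z_0$ in the complete graph on $S$ with one or two interior vertices, none of them in the track. A \emph{loop} is the $1$--cycle formed by a route and a connector.

Call a loop $\zeta$ \emph{balanced} for $\beta\in C^1(S)$ if $\langle\beta,\zeta\rangle=0$. Call $\beta$ \emph{spread} if both of the following hold:
\begin{itemize}
\item In each section of each track, the sums of $\beta$ along the $2^t$ paths crossing the section take every value in $\F_p$.
\item $\delta\beta$ is nonzero on some triangle that avoids all four tracks.
\end{itemize}

\begin{lemma}\label{span}
If $\beta$ is spread and $\lambda\in C^1(S)$ vanishes on every loop that is balanced for $\beta$, then $\delta\lambda$ is a multiple of $\delta\beta$.
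\end{lemma}

\begin{proof}
Fix a track and a connector. Two crossings of the $i$th section with the same $\beta$--sum $b$ can be completed to balanced loops in the same way. So they have the same $\lambda$--sum, say $\varphi_i(b)$. Moreover, $\varphi_1(b_1)+\varphi_2(b_2)+\varphi_3(b_3)$ is constant as $(b_1,b_2,b_3)$ ranges over the triples with a certain fixed sum. Increasing one entry by $1$ and decreasing another by $1$ shows that all the increments $\varphi_i(b+1)-\varphi_i(b)$ equal one constant $c$. As the field is prime, $\lambda-c\beta$ has the same sum on every route of this track.

Every connector lies in some balanced loop, so $\lambda-c\beta$ vanishes on all loops of the track. Comparing the connectors with interiors $(x)$ and $(x,y)$ shows that $\delta(\lambda-c\beta)$ vanishes on $(x,y,z_0)$ for all $x,y$ outside the track. By the cocycle identity, it vanishes on every triangle that avoids the track. The second condition in the definition of spread forces the four constants $c$ to agree. Finally, every triangle avoids at least one of the four tracks.
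\end{proof}

\begin{proof}[Proof of Proposition \ref{ordinary} for $k=2$]
Let $S$ be the disjoint union of $S_0:=\sigma_1\cup\dots\cup\sigma_j$, four tracks, two \emph{anchors} $\alpha_0,\alpha_1$, and $5\lceil\log_2n\rceil$ \emph{markers}. Then $r:=|S|=O(\log p)$. We take $c_2$ large enough that $n\geq5r^3$ and $|G\setminus S|\geq r^2$.

Vertices outside $S$ are called \emph{outer}. Give them distinct binary labels of length $\lceil\log_2n\rceil$, and assign five markers to each position of the label.

Choose $w$ with $\delta w=\omega$. We seek $g=w+\delta f$. Fix $f$ on the edges inside $S_0$ so that the $\sigma_i$ are the only zeros of $g$ in $S_0$. Give $f$ independent uniform values on all other edges of $S$, which we call \emph{random edges}. For each outer $v$, put $\beta_v:=w_v+f\in C^1(S)$. By (\ref{linkformula}), $\delta\beta_v=L_v(\omega,g|_S)$.

\medskip\noindent\emph{Plans.}
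For each outer $v$, each track, and each connector, list a maximal linearly independent family of loops that use this track and connector and are balanced for $\beta_v$. Choose the list by a fixed rule that reads only the values of $\beta_v$ on the edges of the track and the connector. Each list has at most $3t+1$ entries. A \emph{plan} assigns to each outer $v$ either a loop $\zeta_v$ from one of its lists, or $\zeta_v=\emptyset$. There are at most $5r^3\leq n$ options for each $v$.

A plan determines the rest of $f$ as follows. Build a graph $\Gamma_v$ on $S$ from $\zeta_v$ and the edge $\alpha_0\alpha_1$. If $\zeta_v$ is a loop that contains neither anchor, add an edge from $\alpha_0$ to the vertex $z_0$ of its track. Attach every vertex not yet used as a leaf. A marker is attached to $\alpha_\varepsilon$, where $\varepsilon$ is the bit of $v$ in that marker's position. Any other vertex is attached to $\alpha_0$.

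If both anchors lie on $\zeta_v$, they are adjacent on it. So $\Gamma_v$ is connected and has no cycle other than $\zeta_v$. As $\zeta_v$ is balanced, there is a unique function $f_v$ on $S$ with $f_v(\alpha_0)=0$ and $\delta f_v=\beta_v$ on $\Gamma_v$. Put $f(v,x):=f_v(x)$.

For outer vertices $u\neq v$, choose by a fixed rule a marker $q_{uv}$ that lies on neither $\zeta_u$ nor $\zeta_v$ and belongs to a position where the labels of $u$ and $v$ differ. This is possible because a loop contains at most two markers. Choose $f(u,v)$ so that $g(u,v,q_{uv})=0$.

By construction, $g$ vanishes on the following faces:
\begin{equation}\label{zeros}
\sigma_1,\dots,\sigma_j;\qquad v*\Gamma_v\ \text{ for outer }v;\qquad\{u,v,q_{uv}\}\ \text{ for outer }u\neq v.
\end{equation}

\medskip\noindent\emph{With positive probability, every $\beta_v$ is spread and no plan gives any further zero.}

We use the second moment argument of Erd\H os and R\'enyi \cite{ER} for subset sums. In one section, the sums of $\beta_v$ are a constant plus the subset sums of $t$ independent uniform elements of $\F_p$. The nonempty subset sums are uniform and pairwise independent. By Chebyshev's inequality, a given value is missed with probability at most $p/(2^t-1)\leq p^{-2}$. Also, $\delta\beta_v$ is uniform on a fixed triangle of markers. Hence some $\beta_v$ fails to be spread with probability at most $13n/p$.

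Now consider a face not in (\ref{zeros}). In cases 2 and 3 below, we fix the options of its outer vertices, each option being specified by a track, a connector, and a place in the list. We then condition on the values of $f$ on the edges of those tracks and connectors, which determines the loops. In each of the four cases, we find a random edge that has not been conditioned on and that has coefficient $\pm1$ in the value of $g$. That value then vanishes with probability $1/p$.
\begin{enumerate}
\item A triangle in $S$ that is not inside $S_0$ contains a random edge.

\item Let $xy\notin\Gamma_v$. Then $g(v,x,y)$ is the sum of $\beta_v$ around the cycle formed by $xy$ and a path in $\Gamma_v$. If $x$ or $y$ is neither an anchor nor on $\zeta_v$, use the edge that attaches it as a leaf. Otherwise use $xy$ itself. In that case $xy$ is not an edge of the connector or of the track, and it is not inside $S_0$, because any such pair with both ends on $\zeta_v$ is an edge of $\zeta_v$.

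\item Let $q=q_{uv}$ and $x\in S\setminus q$. Up to a term depending only on $w$, we have
$$g(u,v,x)=\big(f_v(x)-f_v(q)\big)-\big(f_u(x)-f_u(q)\big).$$
The two brackets are sums along paths from $q$ in $\Gamma_v$ and in $\Gamma_u$. In these graphs $q$ is a leaf attached to different anchors, so the edge $\alpha_0q$ occurs in exactly one of the paths. Use this edge.

\item Let $u,v,v'$ be outer. Three labels cannot differ pairwise in one position, so the three markers are not all equal. Hence one of them, say $q=q_{uv}$, differs from the other two. Up to a term depending only on $w$, the value $g(u,v,v')$ is the sum of $f_u(q)-f_v(q)$ and the two analogous terms for the other pairs. Each term is computed along edges between markers and anchors and along $\alpha_0\alpha_1$. So this expression depends on the plan only through the three markers, and the edge $\alpha_0q$ occurs in it exactly once. Use this edge.
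\end{enumerate}
Counting faces, options, and triples of markers, these four cases involve at most $n$, $n^3$, $n^5$, and $n^4$ events respectively. Since $p\geq n^6$, the total failure probability is less than $1$. Fix an outcome in which nothing fails.

\medskip\noindent\emph{Choosing the plan.}
Start with $U':=U(g|_S)$, whose dimension is given by (\ref{start}). While $\dim U'\geq2$, take an unused $v\in G\setminus S$ and an element $(\eta,h)\in U'$ that is not a multiple of $(\omega,g|_S)$. Choose $\lambda$ with $\delta\lambda=L_v(\eta,h)$. By Lemma \ref{good}, $\delta\lambda$ is not a multiple of $\delta\beta_v$. So by Lemma \ref{span}, $\lambda$ is nonzero on some balanced loop, and hence on some listed loop $\zeta_v$.

Replace $U'$ by the kernel of the functional that Lemma \ref{cocone} associates with $v$ and $\zeta_v$. This lowers its dimension by one. It keeps $(\omega,g|_S)$ in $U'$, because $\zeta_v$ is balanced. When $\dim U'=1$, put $\zeta_v=\emptyset$ for all other outer vertices.

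Finally, add the outer vertices to $S$ one at a time, beginning with those just used and in the same order. By (\ref{zeros}), the zero set of the link of $v$ is $\Gamma_v$ together with one pendant edge $uq_{uv}$ for each earlier outer vertex $u$. This is a tree if $\zeta_v=\emptyset$, and otherwise it is a tree plus one edge with cycle $\zeta_v$. By Lemma \ref{cocone}, $g$ is tight on $N$ and $\dim U(g)=1$.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Proposition \ref{ordinary} for $k\geq3$]
Put $m:=\lceil(\log p)^{c_{k-1}}\rceil$. Take $c_k$ large enough that $m^{k+1}\leq n$ and $|G|\geq m^k+m$. The proposition in dimension $k-1$ applies to every vertex set of size between $m$ and $n$.

Let $S$ be a set of $m$ vertices containing the $\sigma_i$, and fix another $k$--face $\sigma$ in $S$. Choose $g$ on $S$ at random as in the paragraph before (\ref{start}). With probability at least $1-2n/p>0$, we have $O(g)=\{\sigma_1,\dots,\sigma_j\}$ and $g(\sigma)\neq\omega(v,\sigma)$ for every $v\notin S$. Fix such a $g$. The second property ensures that $L_v(\omega,g)\neq0$, however $g$ is extended before $v$ is added.

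While $\dim U(g)\geq2$, take an unused $v\in G\setminus S$. By Lemma \ref{good}, there is $(\eta,h)\in U(g)$ such that $L_v(\omega,g)$ and $L_v(\eta,h)$ span a plane $\Omega'$ of $k$--coboundaries on the current vertex set. By induction, there is an $\Omega'$--ordinary cochain $a$ with $\delta a=L_v(\omega,g)$. Its zero set is a tree plus one face. Let $\zeta$ be the cycle in this set.

A cochain $a'$ with $\delta a'=L_v(\eta,h)$ is not a multiple of $a$, so it cannot vanish on $O(a)$. Therefore $\langle a',\zeta\rangle\neq0$. Extend $g$ to $v$ with link $a$. By Lemma \ref{cocone}, it remains tight and $\dim U(g)$ drops by one. By (\ref{start}), we reach $\dim U(g)=1$ after fewer than $m^k$ such steps.

For each remaining vertex $v$ in turn, apply the induction hypothesis to the line spanned by $L_v(\omega,g)$. This gives a link whose zero set is a tree. By Lemma \ref{cocone}, extending $g$ with this link preserves tightness and keeps $\dim U(g)=1$. The final cochain is $\Omega$--ordinary.
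\end{proof}

\end{document}
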